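\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\alloc}{\mathcal{A}}
\newcommand{\obj}{\mathcal{O}}
\newcommand{\pp}{\mathscr{P}}

\title{Local Oligarchies:\\ Constrained Allocation with Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the group strategy-proof and Pareto efficient mechanisms for any number of agents and any feasibility constraint. They are the ``adapted local oligarchies.'' Such a mechanism is specified by naming a set of agents at each allocation, subject to conditions that involve two objects per agent at a time. After a normalization, the correspondence is one-to-one. This extends the two-agent local dictatorship theorem of Root and Ahn. With a fixed number $n$ of agents and $m$ objects, the largest number of mechanisms a constraint can admit is $2^{\Theta(m^{n-1})}$. We give an exact criterion for a constraint to admit mechanisms other than sequential dictatorships, and prove that this property is NP-complete for every fixed $n\geq 3$.
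\end{abstract}

\section{Introduction}

Most allocation problems come with side conditions. Schools have capacities, roommates must be assigned to each other, and nearby transmitters cannot share a channel. Root and Ahn \cite{RA} treat these as instances of one problem. Each agent ranks the objects she might receive, an arbitrary constraint says which joint allocations are feasible, and the designer wants to know which mechanisms are group strategy-proof and Pareto efficient.

For two agents they give a complete answer. Every such mechanism names a ``local dictator'' at each infeasible allocation, and the names must agree along rows and columns. A similar description holds for the special constraints they call unilateral. For a general constraint with three or more agents, they reduce the question to the two-agent mechanisms obtained by fixing everyone else's preferences. As they point out, this is not a closed form. The smaller problems and their constraints are derived from the mechanism, which must be in hand before the test can be applied.

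This paper gives a description of the two-agent kind for every number of agents and every constraint. The local dictator becomes a set of agents, a \emph{local oligarchy}. We read an allocation as a list of claims, one per agent, and the oligarchy as the agents whose claims are honored. The mechanism selects the feasible allocation that no group can improve upon by making honored claims. We identify conditions on the oligarchies, called adaptedness, which guarantee that exactly one such allocation exists at every profile. Theorem \ref{main} shows that the resulting mechanisms are exactly the group strategy-proof and efficient ones. Adaptedness refers only to allocations and can be checked in time polynomial in their number.

Two further results describe the limits of such a characterization. The first concerns its size. With two agents and $m$ objects there are at most $2^m$ mechanisms. With $n$ agents, a function from profiles to allocations has $(m!)^n$ entries. Theorem \ref{count} shows that, for fixed $n$, on the order of $m^{n-1}$ bits suffice to identify a group strategy-proof and efficient one, and that some constraints require this many.

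The second concerns its simplicity. With two agents, adaptedness can be solved outright: one picks a dictator for each connected component of a graph. One would like an equally simple solution for more agents, and with it a simple converse to the Gibbard--Satterthwaite Theorem. Our characterization yields an exact converse. But Theorem \ref{hard} shows that deciding whether a constraint admits anything besides sequential dictatorships is NP-complete, already with three agents. Unless $\mathrm{P}=\mathrm{NP}$, no connectedness test, or any other polynomial-time test, can decide it.

\subsection{Literature Review}

The closest work is \cite{RA}, whose Theorems 1 and 2 we recover in Corollary \ref{uni}. As reported there, Meng \cite{Meng} independently proved the two-agent theorem in the equivalent language of exogenous indifference classes. The ``local priority mechanisms'' of \cite{RAlocal} are defined by local data for any constraint, but the conditions given there for group strategy-proofness are only sufficient. Explicit classifications are known for particular constraints, including house allocation \cite{Papai,PU}, roommates \cite{RA,BR}, and two-sided matching under a symmetry axiom \cite{BR}. To our knowledge, no characterization by local conditions was known for all constraints, even with three agents.

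On the question of dictatorship, Theorem 4 of \cite{RA} gives a sufficient condition for other mechanisms to exist. Pramanik and Sen \cite{PS} study the question under individual strategy-proofness. They give necessary conditions and separate sufficient conditions for dictatorship, with a full characterization for two agents. Our hardness result for group strategy-proofness contrasts with the aggregation of votes on several issues, where the existence of a non-dictatorial aggregator can be decided in polynomial time \cite{KKL}.

Describing a rule as the core of a system of rights is an established idea; see \cite{RP,Sonmez,Takamiya,KY,Bade}. What is new here is that rights indexed by a single allocation always suffice, and that their consistency can be tested locally. That test is in the spirit of Shapley's theorem on games whose $2\times2$ subgames have saddle points \cite{Shapley}, and of the theory of unique sink orientations \cite{SW}, which has related passages from cubes to grids \cite{BHHSW}. Our setting involves deviations by groups, and we do not use those results.

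\section{Preview with Examples}

Write $D(a)$ for the set of agents whose claims are honored when each agent $i$ claims $a_i$. Suppose an allocation $c$ is proposed. Some agents switch their claims to objects they prefer, while the others continue to claim their parts of $c$. If all the switched claims are honored, then $c$ is overruled. Familiar mechanisms select the only feasible allocation that is not overruled.

\begin{itemize}
\item Two agents: at an infeasible pair of claims, $D$ consists of the local dictator.
\item Voting: an odd number of agents must all receive the same one of two alternatives, and $D(a)$ is the larger camp. An alternative is overruled exactly when a majority prefers the other.
\item Housing: each agent owns one house, and a claim points to the owner of the claimed house. Let $D(a)$ be the agents on cycles. An allocation is overruled exactly when some coalition can trade its own houses so that all members weakly gain and one strictly gains. The survivor is the top trading cycles allocation \cite{RP}.
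\end{itemize}

Not every choice of $D$ works. Place three transmitters on a circle, allow at most one to broadcast, and honor a claim to broadcast unless the next transmitter also makes one. If all three want to broadcast, every feasible allocation is overruled. The failure appears when each agent has just a first choice and a fallback. We will see that it is enough to exclude failures of this size.

\section{Model}

The agents are $N=\{1,\dots,n\}$, with $n\geq2$. Agent $i$ has a finite set $\obj_i$ of objects; these sets may coincide. The set of \textbf{allocations} is $\alloc=\prod_i\obj_i$, and a \textbf{constraint} is a nonempty set $C\subseteq\alloc$ of feasible allocations. Each agent has a strict ranking $\succ_i$ of $\obj_i$, and $\pp$ is the set of all profiles. A \textbf{mechanism} is a map $f:\pp\to C$.

\subsection{Notation}

For $S\subseteq N$, the allocation $(a_S,b_{-S})$ agrees with $a$ on $S$ and with $b$ elsewhere. A \textbf{suballocation} assigns objects to some of the agents, and is feasible if it extends to an element of $C$. Fix an arbitrary \textbf{reference order} on each $\obj_i$. Let $\succ_i^x$ rank $x$ first and the other objects in reference order, and let $\succ^a=(\succ_i^{a_i})_{i\in N}$.

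\subsection{Desiderata}

A mechanism is \textbf{group strategy-proof} if no group can change its reports so that all its members weakly gain and one strictly gains. It is \textbf{Pareto efficient} if no other feasible allocation is ever weakly better for every agent. Let $GS(C)$ be the set of mechanisms with both properties.

A mechanism is \textbf{Maskin monotonic} if $f(\succ')=c$ whenever $f(\succ)=c$ and, for each $i$, every object above $c_i$ in $\succ_i'$ is also above $c_i$ in $\succ_i$. The next fact is known (\cite{Takamiya}; \cite[Proposition 1]{RA}). The appendix includes a proof.

\begin{lemma}\label{mono}
A mechanism is group strategy-proof if and only if it is Maskin monotonic.
\end{lemma}

In particular, the outcome of a group strategy-proof mechanism is unchanged when
\begin{itemize}
\item[(M1)] an agent switches to any ranking that puts her assigned object first, or
\item[(M2)] an agent moves an object that she does not receive down her ranking.
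\end{itemize}
Given the others' reports, an agent's \textbf{option set} is the set of objects she can obtain by some report \cite{Barbera}. She receives her favorite object in it. By (M1), two reports that give her the same object produce the same allocation.

\section{Characterization Results}

\subsection{Local Oligarchies}

\begin{definition}
An \textbf{oligarchy assignment} is a map $D:\alloc\to2^N$ such that $D(a)=N$ if and only if $a\in C$. At a profile $\succ$, an allocation $w$ \textbf{overrules} an allocation $z\neq w$ if
\[
w_i\succ_i z_i\quad\text{and}\quad i\in D(w)\qquad\text{for every $i$ with } w_i\neq z_i.
\]
If at every profile exactly one feasible allocation is not overruled, the mechanism $f^D$ that selects it is the \textbf{local oligarchy} of $D$.
\end{definition}

The overruling allocation need not be feasible, since only the agents who change their claims must be honored.

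Now take two allocations $a$ and $b$, and think of $a_i$ as agent $i$'s first choice and $b_i$ as her fallback. Put $\Delta=\{i:a_i\neq b_i\}$ and $D_S=D(a_S,b_{-S})$. A set $S\subseteq\Delta$ \textbf{settles} $(a,b)$ if
\[
S\subseteq D_S,\qquad\text{and}\qquad T\setminus S\not\subseteq D_T\ \text{ whenever } S\subsetneq T\subseteq\Delta.
\]
Thus the agents in $S$ are honored when they claim their first choices, and no further group would be honored in joining them.

\begin{definition}
An oligarchy assignment is \textbf{adapted} if
\begin{itemize}
\item[(A1)] for all $i$ and $a$, there is an object $x$ with $i\in D(x,a_{-i})$;
\item[(A2)] every ordered pair of allocations is settled by exactly one set.
\end{itemize}
An adapted assignment is \textbf{normalized} if $D(x,a_{-i})=D(a)\cup\{i\}$ whenever $i\notin D(a)$ and $x$ is the first object in reference order with $i\in D(x,a_{-i})$.
\end{definition}

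Normalization serves only to pick one assignment for each mechanism. Given a mechanism $f$, define
\[
D_f(a)=\{i: f_i(\succ^a)=a_i\}.
\]

\begin{theorem}\label{main}
For any number of agents and any constraint $C$, a mechanism is group strategy-proof and Pareto efficient if and only if it is the local oligarchy of an adapted assignment. Every adapted assignment has a local oligarchy. The map $D\mapsto f^D$ is a bijection from the normalized adapted assignments onto $GS(C)$, with inverse $f\mapsto D_f$.
\end{theorem}

A group strategy-proof mechanism is efficient relative to its image, so the theorem also describes all group strategy-proof mechanisms as $C$ varies. We begin with necessity.

\begin{lemma}\label{nec}
If $f\in GS(C)$, then $D_f$ is a normalized adapted assignment, and $f(\succ)$ is never overruled under $D_f$.
\end{lemma}

\begin{proof}
Write $D=D_f$. By feasibility and efficiency, $D(a)=N$ exactly when $a\in C$. By (M1), the set $\{x:i\in D(x,a_{-i})\}$ is $i$'s option set against $\succ^a_{-i}$. This gives (A1). If $i\notin D(a)$, then at $\succ^a$ she receives the first object $x$ of this set in reference order. By (M1) the outcome is the same at $\succ^{(x,a_{-i})}$, so $D(x,a_{-i})=D(a)\cup\{i\}$.

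To prove (A2), fix $a$ and $b$. For disjoint $S,R\subseteq\Delta$, define a profile $P(S,R)$ as follows. Agents in $S$ report $\succ_i^{a_i}$. Agents in $R$ rank $a_i$ first, $b_i$ second, and the rest in reference order. All others report $\succ_i^{b_i}$. Thus $D_S$ records who gets her top choice at $P(S,\emptyset)$. Let $c=f(P(\emptyset,\Delta))$ and $S^*=\{i\in\Delta:c_i=a_i\}$. By (M1) and (M2),
\[
f(P(S^*,R))=c\qquad\text{for all }R\subseteq\Delta\setminus S^*.
\]
Taking $R=\emptyset$ gives $S^*\subseteq D_{S^*}$. Suppose $T\supsetneq S^*$ and $T\setminus S^*\subseteq D_T$. Then at $P(S^*,T\setminus S^*)$, every member of $T\setminus S^*$ strictly gains by a joint deviation to $P(T,\emptyset)$. This is impossible, so $S^*$ settles $(a,b)$.

Let $S$ be any set that settles $(a,b)$, and put $d=f(P(S,\emptyset))$. We claim that $f(P(S,R))=d$ for all $R\subseteq\Delta\setminus S$. Otherwise, take a minimal $R$ whose outcome $e$ differs from $d$. Each $i\in R$ has $e_i=a_i$, or else (M2) would give $f(P(S,R\setminus\{i\}))=e$. By (M1), $f(P(S\cup R,\emptyset))=e$. Hence $R\subseteq D_{S\cup R}$, contrary to the choice of $S$. This proves the claim. Now take $R=\Delta\setminus S$. Since $d_i=a_i$ on $S$, (M1) gives $c=d$, and so $S\subseteq S^*$. The inclusion cannot be strict, because $S^*\subseteq D_{S^*}$ and $S$ settles $(a,b)$.

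Finally, suppose $w$ overrules $c=f(\succ)$ at some profile $\succ$, and let $S=\{i:w_i\neq c_i\}$. Let each $i\in S$ rank $w_i$ first and $c_i$ second, and let each other agent $j$ report $\succ_j^{c_j}$. By Maskin monotonicity the outcome is still $c$. The group $S$ can change this profile to $\succ^w$, where each of its members receives $w_i$. This violates group strategy-proofness.
\end{proof}

For sufficiency we must pass from two objects per agent to complete rankings. A \textbf{list profile} $L$ gives each agent a nonempty list $L_i$ of distinct objects, best first. An allocation $z$ of listed objects is a \textbf{settlement} of $L$ if
\begin{itemize}
\item[(i)] every agent outside $D(z)$ holds the last object on her list, and
\item[(ii)] no allocation of listed objects overrules $z$, with preferences given by the lists.
\end{itemize}
Condition (A2) says precisely that there is a unique settlement when all lists have length at most two. Note also that a settlement remains one if we delete from the lists any objects that it does not assign.

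\begin{lemma}\label{lists}
If $D$ satisfies (A2), every list profile has a unique settlement $s(L)$. Moreover, fix $i$ and $L_{-i}$, write $z^x$ for the settlement when $i$ lists only $x$, and call $x$ \textbf{available} if $i\in D(z^x)$. Then $s(L)=z^{x^*}$, where $x^*$ is the first available object on $L_i$, or the last object if none is available.
\end{lemma}

\begin{proof}
Fix $i$ and $L_{-i}$, and suppose there is a unique settlement whenever $i$'s list has length at most two. We show that every list $L_i$ then has the unique settlement $z^{x^*}$. Applying this to agents $1,\dots,n$ in turn removes the length restrictions one at a time, and proves both assertions.

First consider a list $(x,y)$. By deletion, its settlement is $z^x$ or $z^y$. If $x$ is available, then $z^x$ is a settlement, since $i$ holds her first choice and cannot take part in overruling it. If $x$ is unavailable, then $z^x$ violates (i). So the settlement is $z^x$ when $x$ is available, and $z^y$ otherwise.

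Now let $L_i$ be arbitrary. The allocation $z^{x^*}$ satisfies (i). An allocation that overrules it gives $i$ either $x^*$ or an earlier object $x$, which is unavailable. That allocation would also overrule $z^{x^*}$ when $i$ lists $(x^*)$ or $(x,x^*)$, respectively. But $z^{x^*}$ is the settlement for these lists, so (ii) holds.

Conversely, let $z$ be a settlement for $L_i$, and put $y=z_i$. By deletion, $z=z^y$, and $z$ is the settlement for $(x,y)$ whenever $x$ precedes $y$. All such $x$ are therefore unavailable. By (i), $y$ is available or last. Hence $y=x^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be adapted. An agent who lists all her objects belongs to $D(z)$ at any settlement $z$. Otherwise she would hold her last object, and (A1) would supply an allocation $(x,z_{-i})$ that overrules $z$. So the settlements of a complete profile are exactly the feasible allocations that are not overruled. By Lemma \ref{lists} there is exactly one, and $f^D$ exists.

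It is efficient, because a feasible Pareto improvement $w$ has $D(w)=N$ and would overrule the outcome. It is Maskin monotonic, because shrinking the sets of objects ranked above $c$ cannot create an allocation that overrules $c$. Hence $f^D\in GS(C)$. Conversely, if $f\in GS(C)$, then Lemma \ref{nec} shows that $D_f$ is adapted and normalized and that $f=f^{D_f}$.

It remains to show that $D=D_{f^D}$ when $D$ is normalized. Let $z^k(a)$ be the settlement when each agent $i\leq k$ lists all of $\succ_i^{a_i}$ and each agent $i>k$ lists only $a_i$. We prove by induction on $k$ that, for all $a$,
\[
D(z^k(a))=D(a)\cup\{1,\dots,k\},\qquad\text{and for }i\leq k,\quad z_i^k(a)=a_i\iff i\in D(a).
\]
This is trivial for $k=0$. Suppose it holds for $k-1$. Then, against the others' lists, $x$ is available to agent $k$ exactly when $k\in D(x,a_{-k})$. By Lemma \ref{lists}, $z^k(a)=z^{k-1}(a')$, where $a'=a$ if $k\in D(a)$, and otherwise $a'$ replaces $a_k$ by the first available object in reference order. In both cases $D(a')=D(a)\cup\{k\}$, and the statement for $k$ follows. Since $z^n(a)=f^D(\succ^a)$, the case $k=n$ gives $D=D_{f^D}$.
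\end{proof}

Lemma \ref{lists} also gives an algorithm. The agents state claims in a fixed order. Each claims her favorite object among those that will be honored, given the earlier claims and anticipating the later ones. Backward induction in this procedure yields $f^D(\succ)$, whichever order is used.

Checking (A2) takes at most $3^{|\Delta|}\leq|\alloc|^2$ set comparisons for each pair. So adaptedness can be verified in time polynomial in $|\alloc|$ and $n$. Although two objects per agent suffice, all the agents must be allowed to vary at once.

\begin{example}
Place $n\geq3$ agents on a circle, with objects $0$ and $1$. Neighbors cannot both receive $1$. Let $D(a)=\{i:a_i=0\text{ or }a_{i+1}=0\}$, which satisfies (A1). Given $(a,b)$, call $i$ open if $a_i=1$ and $b_i=0$. An allocation of listed objects is a settlement exactly when each agent who is not open holds $a_i$, and each open agent holds the opposite of her successor's object. If some agent is not open, this determines one settlement. If all are open, there are none for odd $n$ and two for even $n$. Thus (A2) fails at a single pair, which differs in all $n$ coordinates, and $D$ has no local oligarchy.
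\end{example}

\subsection{Two Agents and Unilateral Constraints}

Following \cite{RA}, a constraint is \textbf{unilateral} if any one agent can make any infeasible allocation feasible by changing her object. A \textbf{compromiser assignment} is a map $r:\alloc\setminus C\to N$ such that $r(a)=i$ implies $r(x,a_{-i})=i$ for every infeasible $(x,a_{-i})$. Its mechanism selects the allocation $a$ of top choices if that is feasible. Otherwise agent $r(a)$ takes her favorite object compatible with the others' top choices, which they keep.

\begin{corollary}[{\cite[Theorems 1 and 2]{RA}}]\label{uni}
Let $C$ be unilateral. The adapted assignments are exactly those with $D(a)=N\setminus\{r(a)\}$ at infeasible $a$, for a compromiser assignment $r$. The local oligarchy of $D$ is the mechanism of $r$, and distinct compromiser assignments give distinct mechanisms.
\end{corollary}

With two agents, every constraint is unilateral once objects that an agent can never receive are removed. Strategy-proofness and efficiency then imply group strategy-proofness, since efficiency rules out a deviation by the pair. So the corollary contains the local dictatorship theorem.

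\subsection{The Number of Mechanisms}

Theorem \ref{main} encodes a mechanism by $n$ bits per allocation. A further argument saves a factor of the order of $m$ and reaches the right order of magnitude.

\begin{theorem}\label{count}
Let $m\geq2$. If each agent has at most $m$ objects, then
\[
|GS(C)|\leq2^{\,2n^2m^{n-1}}.
\]
Some constraint with $m$ objects per agent has $|GS(C)|=n^{m^{n-1}}$.
\end{theorem}

No description of polynomial size exists under individual strategy-proofness alone. In house allocation with $m\geq n\geq3$, let agent $1$ choose first, and let her entire ranking determine whether agent $2$ or agent $3$ chooses next. Fix the order thereafter. This gives $2^{m!}$ distinct strategy-proof and efficient mechanisms.

\section{Existence Results}

\subsection{Sequential Dictatorships}

In a \textbf{sequential dictatorship}, the suballocation chosen so far determines which unassigned agent moves next. She takes her favorite object among those that keep the suballocation feasible. These mechanisms belong to $GS(C)$ for every $C$ \cite{RA}, and they can be recognized from their oligarchies.

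Given $D$, define \textbf{orderly} feasible suballocations recursively. Every feasible allocation is orderly. An incomplete $\mu$ is orderly if there is an unassigned agent $i$ such that every feasible extension $(\mu,x)$ of $\mu$ to $i$ is orderly and has $i\in D(a)$ for all $a\in\alloc$ extending $(\mu,x)$.

\begin{proposition}\label{orderly}
Let $D$ be adapted and normalized. Then $f^D$ is a sequential dictatorship if and only if the empty suballocation is orderly.
\end{proposition}

\subsection{The Existence of Non-dictatorial Mechanisms}

In the next theorem the input is a table that marks each allocation as feasible or infeasible.

\begin{theorem}\label{hard}
The set $GS(C)$ contains a mechanism that is not a sequential dictatorship if and only if there is a normalized adapted assignment under which the empty suballocation is not orderly. For every fixed $n\geq3$, deciding whether this holds is NP-complete. For $n=3$ it remains NP-complete on unilateral constraints.
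\end{theorem}

The proof of hardness is in the appendix. We regard each object of agent $3$ as a bipartite graph that records which objects of agents $1$ and $2$ conflict with it. Cycles in these graphs impose linear equations on the compromiser assignment. We choose the graphs so that the zero solution gives only sequential dictatorships, and any other solution solves a given satisfiability problem.

\section{Conclusion and Future Directions}

Adapted local oligarchies describe the group strategy-proof and efficient mechanisms for every constraint and every number of agents. The description is local, but its conditions cannot in general be solved as simply as in the two-agent case.

Particular constraints may still allow simple solutions. For school choice and two-sided matching, Theorem \ref{main} gives a characterization, but we have not reduced it to a family as concrete as trading cycles. We have also not determined the best dependence on $n$ in Theorem \ref{count}, or whether the analogue of Theorem \ref{hard} for individual strategy-proofness is hard.

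\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{mono}}

Let $f$ be group strategy-proof and $f(\succ)=c$. It suffices to change one agent's ranking, to a $\succ_i'$ as in the definition of Maskin monotonicity. Let $d$ be the new outcome. If $d_i\neq c_i$, strategy-proofness gives $d_i\succ_i'c_i$. Then $d_i\succ_ic_i$, so $i$ can manipulate at $\succ$. Hence $d_i=c_i$. If $d_j\neq c_j$ for some $j$, then $\{i,j\}$ can manipulate at whichever of the two profiles is worse for $j$. So $d=c$.

Conversely, let $f$ be Maskin monotonic. Suppose a group $S$ changes the outcome from $c$ to $d$ by a deviation that is weakly better for all its members. Starting from the true profile, move $d_i$ to the top for each $i\in S$. Monotonicity from the true profile says that the outcome is $c$. Monotonicity from the deviating profile says that it is $d$. So $c=d$. \qed

\subsection{Proof of Corollary \ref{uni}}

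Let $D$ be adapted and $a$ infeasible. For each $i$ choose $b_i$ with $(b_i,a_{-i})\in C$, and let $i$ rank $a_i$ first and $b_i$ second. Some agent $k$ misses her top choice, so by efficiency $f^D$ selects $(b_k,a_{-k})$. For each $i$, the allocation $(b_i,a_{-i})$ is overruled exactly when $i\in D(a)$. Since only one feasible allocation survives, $D(a)=N\setminus\{k\}$. Define $r(a)=k$.

Suppose that $r(a)=i$, that $(x,a_{-i})$ is infeasible, and that $r(x,a_{-i})=j\neq i$. Let $b'$ be obtained from $a$ by giving $x$ to $i$ and $b_j$ to $j$. For the pair $(a,b')$ we have $\Delta=\{i,j\}$ and
\[
D_{\{i,j\}}=N\setminus\{i\},\qquad D_{\{j\}}=N\setminus\{j\},\qquad D_{\{i\}}=N.
\]
The sets $\{i,j\}$ and $\{j\}$ violate the first requirement for settling. The sets $\{i\}$ and $\emptyset$ violate the second, with $T=\{i,j\}$ and $T=\{i\}$ respectively. This contradicts (A2), so $r$ is a compromiser assignment.

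Conversely, let $f$ be the mechanism of a compromiser assignment $r$. It is clearly efficient. To check Maskin monotonicity, let $f(\succ)=c$ and let $\succ'$ be as in the definition. If $c$ gives everyone her top choice at $\succ'$, it is selected. Otherwise just one agent $i$ has a top choice $x\neq c_i$, and she was the compromiser at $\succ$. As $x\succ_ic_i$, the allocation $(x,c_{-i})$ is infeasible, so its compromiser is again $i$. Her favorite compatible object is still $c_i$. Thus $f\in GS(C)$. Since $D_f(a)=N\setminus\{r(a)\}$ at infeasible $a$, Theorem \ref{main} gives the remaining assertions. \qed

\subsection{Proof of Theorem \ref{count}}

For the example, let $\obj_i=\mathbb{Z}/m\mathbb{Z}$ and $C=\{a:\sum_ia_i\neq0\}$. This constraint is unilateral. It has $m^{n-1}$ infeasible allocations, no two of which differ in just one coordinate. Every map from them to $N$ is therefore a compromiser assignment, and Corollary \ref{uni} gives the count.

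For the upper bound we use the following form of the two-agent theorem of \cite{RA}.

\begin{lemma}\label{dich}
Let $f$ be group strategy-proof, and fix the reports of all agents but $i$ and $j$. Let $H_{ij}$ and $H_{ji}$ be the sets of objects that $i$ and $j$, respectively, receive as their two reports vary. Fix $\succ_j$, and let $y$ be its favorite object in $H_{ji}$. Then either $j$ receives $y$ whatever $i$ reports, or $i$'s option set against $\succ_j$ is $H_{ij}$.
\end{lemma}

\begin{proof}
Suppose both alternatives fail. Some report of $i$ puts $y$ in $j$'s option set, and then $j$ receives $y$. Let $x^1$ be $i$'s object there. At another report of $i$, agent $j$ does not receive $y$; let $x^2$ be $i$'s object there. Take $x\in H_{ij}$ outside $i$'s option set, and let $(x,y')$ be an outcome that the pair can obtain.

For $k=1,2$, let $\succ_i^k$ rank $x$ first and $x^k$ second. Against $\succ_j$ it gives $i$ the object $x^k$, and so reproduces the corresponding allocation. In particular, $y$ is outside $j$'s option set against $\succ_i^2$. Let $\succ_j'$ rank $y$ first, followed by $y'$ if $y'\neq y$. By (M1), agent $i$ still receives $x^1$ at $(\succ_i^1,\succ_j')$, so $x$ is outside her option set against $\succ_j'$. Hence at $(\succ_i^2,\succ_j')$, agent $i$ misses $x$ and agent $j$ misses $y$. The pair gains by deviating to obtain $(x,y')$, a contradiction.
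\end{proof}

Let $f\in GS(C)$. Write $M_i(a_{-i})$ for $i$'s option set against $\succ^a_{-i}$. These sets determine $D_f$, and hence $f$. Write $H_{ij}(a_{-ij})$ for the set in Lemma \ref{dich} when the remaining agents report $\succ^a_{-ij}$.

Fix $i$ and $a_{-i}$, and suppose $M_i(a_{-i})\neq H_{ij}(a_{-ij})$ for every $j\neq i$. By the lemma, whatever $i$ reports, each $j\neq i$ receives the $\succ_j^{a_j}$-best object $c_j$ in $H_{ji}(a_{-ij})$. Feasibility and efficiency then give $M_i(a_{-i})=\{x:(x,c_{-i})\in C\}$.

So $f$ is determined by $C$, the sets $H_{ij}(a_{-ij})$, and one of $n$ symbols for each pair $(i,a_{-i})$. The symbol names an agent $j$ with $M_i(a_{-i})=H_{ij}(a_{-ij})$, or says that there is none. There are at most $n(n-1)m^{n-2}$ sets, of $m$ bits each, and at most $nm^{n-1}$ symbols. Therefore
\[
\log_2|GS(C)|\leq n(n-1+\log_2n)\,m^{n-1}\leq2n^2m^{n-1}.
\]
\qed

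\subsection{Proof of Proposition \ref{orderly}}

Suppose $f^D$ is a sequential dictatorship. Let $\mu$ be a suballocation that it can reach, with next mover $i$, and let $(\mu,x)$ be feasible. If $a$ extends $(\mu,x)$, then at $\succ^a$ the earlier movers choose $\mu$ and $i$ chooses $x$. So $(\mu,x)$ can be reached, and $i\in D_{f^D}(a)=D(a)$. By backward induction, every suballocation that can be reached is orderly.

Conversely, suppose the empty suballocation is orderly. The agents who witness orderliness define a sequential dictatorship. Let $c$ be its outcome at some profile, and suppose $d=f^D(\succ)$ differs from $c$ at that profile. Let $i$ be the first mover with $c_i\neq d_i$, and $\mu$ the earlier choices. Since $d$ is feasible and extends $\mu$, agent $i$ could have chosen $d_i$, so $c_i\succ_id_i$. The allocation $(c_i,d_{-i})$ extends $(\mu,c_i)$, so $i\in D(c_i,d_{-i})$. It therefore overrules $d$, a contradiction. \qed

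\subsection{Proof of Theorem \ref{hard}}

The criterion follows from Theorem \ref{main} and Proposition \ref{orderly}. For fixed $n$ there are polynomially many suballocations. Adaptedness, normalization and orderliness can thus be checked in polynomial time, and the problem is in NP. It suffices to prove hardness for $n=3$, since we may add agents who have one object each.

We reduce from positive one-in-three satisfiability, which is NP-complete \cite{Schaefer,GJ}. An instance is a nonempty family of three-element subsets of $\{1,\dots,k\}$, called clauses. It is satisfiable if some set meets every clause exactly once. We may assume that each element lies in a clause.

\paragraph{The constraint.} Let $J=\{0,1,\dots,k\}$, and put
\[
X=\{x_j:j\in J\}\cup\{x_*\},\qquad Y=\{y_j:j\in J\}\cup\{y_*\}.
\]
Call the pairs $e_j=x_jy_j$, $j\in J$, \emph{special}, and all other pairs in $X\times Y$ \emph{ordinary}. Define the following bipartite graphs on $X\cup Y$.
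\begin{itemize}
\item The graph $G_*$ consists of all ordinary pairs.
\item For $j\in J$, the graph $G_j$ consists of $e_j$ and the two stars $\{x_ly_*:l\in J\}$ and $\{x_*y_l:l\in J\}$.
\item For a clause $Q=\{p,q,s\}$, the graph $G_Q$ consists of the cycle
\[
x_p,\ y_p,\ x_q,\ y_q,\ x_s,\ y_s,\ x_*,\ y_0,\ x_0,\ y_*,\ x_p,
\]
with every other vertex of $X$ joined to $y_*$ and every other vertex of $Y$ joined to $x_*$.
\end{itemize}
Each graph is connected on the whole of $X\cup Y$, and each pair in $X\times Y$ is an edge of at least one graph.

The objects of agents $1$, $2$ and $3$ are $X$, $Y$ and these graphs, respectively, together with one spare object each. An allocation is infeasible exactly when it has the form $(x,y,G)$ with $xy$ an edge of $G$. The spare objects make this constraint unilateral, and its table has polynomial size.

By Corollary \ref{uni}, mechanisms in $GS(C)$ correspond to compromiser assignments. We record one as follows. Put $u(xy)=0$ if agent $3$ compromises at the infeasible allocations $(x,y,\cdot)$, and $u(xy)=1$ otherwise. Put $h_G(x)=1$ if agent $2$ compromises at the infeasible allocations $(x,\cdot,G)$, and $h_G(x)=0$ otherwise. Likewise, $h_G(y)$ indicates whether agent $1$ compromises at $(\cdot,y,G)$. Each infeasible allocation has exactly one compromiser. So compromiser assignments correspond to the $\{0,1\}$-valued solutions of
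\begin{equation}\label{cover}
u(xy)=h_G(x)+h_G(y)\qquad\text{for every graph $G$ and every edge $xy$ of $G$.}
\end{equation}

\paragraph{A satisfiable instance gives a non-dictatorial mechanism.} Let $S$ meet each clause exactly once. Put $u(e_j)=0$ for $j\in S\cup\{0\}$, and $u=1$ on all other pairs. If $G$ has no edge with $u=0$, let $h_G$ be the indicator of $X$. Otherwise $G$ is some $G_j$, with one such edge, or some $G_Q$, with two. Deleting these edges leaves two components, the first containing their ends in $X$ and the second their ends in $Y$. Let $h_G$ equal $1$ on the $Y$-vertices of the first component and the $X$-vertices of the second, and $0$ elsewhere. This solves \eqref{cover}.

In $G_0$, agent $1$ compromises on one star, agent $2$ on the other, and agent $3$ on $e_0$. So no agent always receives her top choice. The first mover in a sequential dictatorship on this constraint always does, so the mechanism is not one.

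\paragraph{A non-dictatorial mechanism gives a satisfying set.} Take any solution of \eqref{cover}. Write $h=h_{G_*}$ and
\[
t_j=u(e_j)-h(x_j)-h(y_j)\in\{-2,-1,0,1\}.
\]
For each graph $G$, define $\delta_G=h_G-h$ on $X$ and $\delta_G=h-h_G$ on $Y$. By \eqref{cover},
\begin{equation}\label{diff}
\delta_G(x)-\delta_G(y)=
\begin{cases}
0&\text{if $xy$ is an ordinary edge of $G$,}\\
t_j&\text{if $xy=e_j$ is an edge of $G$.}
\end{cases}
\end{equation}
Going around the cycle of $G_Q$ gives
\begin{equation}\label{clause}
t_p+t_q+t_s=t_0\qquad\text{for every clause }Q=\{p,q,s\}.
\end{equation}

Suppose first that every $t_j$ is zero. Then each $\delta_G$ is constant, by connectedness, and $u(xy)=h(x)+h(y)$ for all pairs. As $u\leq1$, the function $h$ vanishes on $X$ or on $Y$. There are three cases.
\begin{itemize}
\item If $h$ is not constant on $X$, it vanishes on $Y$. Since $h_G$ takes values in $\{0,1\}$, each $\delta_G$ is zero. So agent $1$ never compromises, and her object determines who does.
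\item If $h$ is not constant on $Y$, the same holds for agent $2$.
\item If $h$ is constant on each side, so is each $h_G$, and $u$ is constant. If $u=0$, agent $3$ is always the compromiser. If $u=1$, she never is, and her object determines who is.
\end{itemize}
In each case some agent never compromises and her object determines the compromiser. The mechanism is the sequential dictatorship in which she moves first and the compromiser moves last. If she takes her spare object, the remaining order is immaterial.

Thus any other mechanism has some $t_j\neq0$. We claim that the nonzero $t_j$ all have the same sign. If $t_j>0$, then $h(x_j)=h(y_j)=0$. For any $l\in J$, applying \eqref{diff} to the two stars of $G=G_l$ gives
\[
t_l=\delta_G(x_l)-\delta_G(y_l)=\delta_G(x_j)-\delta_G(y_j)=h_G(x_j)+h_G(y_j)\geq0,
\]
which proves the claim. Since each element lies in a clause, \eqref{clause} now gives $t_0\neq0$.

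If $t_0=-2$, then $h(x_0)=h(y_0)=1$. Every other vertex is adjacent in $G_*$ to $x_0$ or $y_0$, so $h$ vanishes on all other vertices. Then $t_j\geq0$ for all $j\neq0$, contradicting \eqref{clause}. Hence $|t_0|=1$. By \eqref{clause} and the common sign, the set $\{j\geq1:t_j\neq0\}$ meets every clause exactly once. \qed

\end{document}
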